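\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\ADM}{\mathrm{ADM}}
\newcommand{\ZAS}{\mathrm{ZAS}}
\newcommand{\Reg}{\mathrm{reg}}

\title{Zero area singularities and a proof of the conformal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conformal conjecture of Bray and Jauregui. Every asymptotically
flat manifold with compact boundary has a smooth positive harmonic conformal
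factor for which the outermost minimal area enclosure of the boundary is a
minimal hypersurface with the same area as the boundary. This holds in every
dimension $n\geq3$, with no assumption on the sign of the curvature or on the
topology. We then show that the enclosure can be made disjoint from the
boundary, at the cost of an arbitrarily small difference in area. The
conjecture was the unproved hypothesis in Bray and Jauregui's theory of zero
area singularities.
\end{abstract}

\section{Introduction}

The model for a zero area singularity (ZAS), a notion due to Bray
\cite{BrayINI}, is the inner boundary of the Schwarzschild metric of negative
mass. On the region $r>\mu/2$ of $\R^3$, the metrics
\[
 \Bigl(1-\frac{\mu}{2r}\Bigr)^4\delta_{ij}
 \qquad\text{and}\qquad
 \Bigl(1+\frac{\mu}{2r}\Bigr)^4\delta_{ij},\qquad \mu>0,
\]
differ by a harmonic conformal factor, and the second has a horizon where the
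first has a singularity. The \emph{conformal conjecture} of Bray and Jauregui
\cite[Conjecture 34]{BJ} says that such a horizon can always be produced. Let
$(N,h)$ be an asymptotically flat 3-manifold with smooth compact boundary
$\Sigma$. The conjecture asks for a smooth positive harmonic function $u$,
tending to one at infinity, such that in the metric $u^4h$ the outermost
minimal area enclosure $\tS$ of $\Sigma$ satisfies
\begin{equation}\label{conj}
 |\tS|=|\Sigma|\qquad\text{and}\qquad H_{\tS}=0.
\end{equation}
Small boundary values of $u$ give the first condition and large ones give the
second. In between, $\tS$ may rest on part of $\Sigma$, and there it need not
be minimal.

Robbins \cite{Robbins} used the inverse mean curvature flow of Huisken and
Ilmanen \cite{HI} to bound the ADM mass below by the mass of a single ZAS. Bray
and Jauregui obtained the bound for any number of singularities, assuming
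\eqref{conj}. Jauregui \cite{Thesis,Jauregui} studied the problem by maximizing
the least enclosing area over harmonic conformal factors. He considered an
approximate form of the conjecture, in which $\tS$ is disjoint from $\Sigma$
and the two areas are nearly equal. Kumar \cite{Kumar} treated the case in
which the maximizing factor is bounded, and left the general case open.

The main result of this paper is that the conformal conjecture is true, in its
exact form and in every dimension $n\geq3$ (Theorem~\ref{main}). We also prove
the approximate form (Theorem~\ref{detached}).

We obtain $u$ from a fixed point theorem. The mean curvature of $\Sigma$ is
required to be a large multiple of the smoothed depth of the region between
$\Sigma$ and its enclosure. Thus $\Sigma$ becomes more convex wherever an
enclosure leaves it. The smoothing makes $u$ smooth, and it is mild enough for
a strong maximum principle to survive. The key estimate, Lemma~\ref{gap}, says
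that a least area enclosure of a mean convex boundary cannot differ only
slightly from that boundary, however degenerate the conformal factor is. The
pairing of harmonic conformal factors with outermost enclosures goes back to
Bray's conformal flow \cite{BrayRPI}. The application in Section~\ref{sec:zas}
is due to Bray and Jauregui.

\section{Definitions}

\subsection{Asymptotically Flat Manifolds}

\begin{defn}
A connected Riemannian manifold $(N^n,h)$, $n\geq3$, is \emph{asymptotically
flat} if the complement of a compact set is diffeomorphic to the exterior of a
ball in $\R^n$, and in these coordinates
\[
 |h_{ij}-\delta_{ij}|+r|h_{ij,k}|\leq Cr^{-\tau}
\]
for some $\tau>0$, where $r$ is the Euclidean radius.
\end{defn}

Throughout, $\Sigma=\p N$ is compact and nonempty, and $h$ is smooth up to
$\Sigma$. The boundary may be disconnected. Let $\varphi$ be the harmonic
function that vanishes on $\Sigma$ and tends to one at infinity. The usual
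barriers give $0<1-\varphi\leq Cr^{2-n}$. The \emph{capacity} of $\Sigma$ is
$\operatorname{cap}(\Sigma)=\int_N|\nabla\varphi|^2$.

\begin{defn}
For $m\geq1$, let $\U_m$ be the set of continuous functions $u:N\to(0,m]$ that
are harmonic in the interior and tend to one at infinity. We write
\[
 h_u=u^{4/(n-2)}h,\qquad p=\frac{2(n-1)}{n-2}.
\]
\end{defn}

The area element of $h_u$ is $u^p$ times that of $h$. By the maximum principle,
$u\geq\varphi$ and $|u-1|\leq m(1-\varphi)$ for $u\in\U_m$. Hence
$|\nabla u|\leq Cmr^{1-n}$ for large $r$.

Let $z$ be the distance to $\Sigma$. For small $z_0\leq1/4$ we identify the
\emph{collar} $\{z\leq4z_0\}$ with $\Sigma\times[0,4z_0]$ and write its points
as $(x,z)$. There $h=dz^2+\gamma_z$, the volume element is $J\,dz\,dA$ with
$J(x,0)=1$, and the level sets of $z$ have mean curvature $H=\p_z\log J$. Put
\[
 \HH u=p\,\p_zu+Hu,\qquad\text{so that}\qquad
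 \Div(u^p\p_z)=u^{p-1}\HH u.
\]
The mean curvature of a level set of $z$ in the metric $h_u$ is
$u^{-n/(n-2)}\HH u$. We fix $z_0$ so small that the following hold on the
collar.
\begin{enumerate}
\item[(i)] $\frac12\gamma_0\leq\gamma_z\leq2\gamma_0$ and $\frac12\leq J\leq2$.
\item[(ii)] $\varphi\geq cz$ and $\HH\varphi\geq c$ for some $c>0$.
\item[(iii)] The form $\int|\nabla w|^2-\frac1p\int_\Sigma Hw^2$ is coercive on
functions that vanish at $z=4z_0$.
\end{enumerate}
Here (ii) comes from the Hopf lemma and (iii) from the trace inequality. We
write $d(x,y)$ for the distance in $(\Sigma,\gamma_0)$, truncated at $1$, and
$B(x,t)$ for balls in $\Sigma$. Unless a metric is named, all norms and
measures refer to $h$.

\subsection{Minimal Area Enclosures}

Attach $O=\Sigma\times(-1,0]$ to $N$ along $\Sigma$ and extend $h$ smoothly.
For a bounded set $E\subset N$ of finite perimeter and $u\in\U_m$, put
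\[
 \hat E=E\cup O,\qquad A_u(E)=\int_{\p^*\hat E}u^p\,dA,
\]
where $\p^*$ is the reduced boundary. Sets that agree almost everywhere are
identified. In particular $A_u(\emptyset)=|\Sigma|_{h_u}$.

\begin{defn}
A \emph{minimizer} for $u$ is a set $E$ that minimizes $A_u$. The boundary
$\Sigma$ is \emph{outer minimizing} in $h_u$ if $\emptyset$ is a minimizer.
\end{defn}

We use the following standard facts; see \cite{Giusti} and
\cite[Section 1]{HI}. Large coordinate spheres are strictly mean convex in
$h_u$, uniformly for $u\in\U_m$. So minimizers exist, and they lie in a compact
set depending only on $m$. If $u_j\to u$ uniformly in $\U_m$, then any sequence
of minimizers for $u_j$ has a subsequence converging in $L^1$ to a minimizer
for $u$. Unions and intersections of minimizers are minimizers, so there is a
smallest minimizer $E_-(u)$ and a largest minimizer $E_+(u)$.

\begin{defn}
The \emph{outermost minimal area enclosure} of $\Sigma$ in $h_u$ is
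$\tS=\p\hat E_+(u)$.
\end{defn}

We represent a minimizer $E$ by the open set of interior points of $N$ at which
it has density one. Its boundary $\Gamma(E)$ in the interior of $N$ is a
minimal hypersurface for $h_u$. It is smooth if $n\leq7$, and in general it is
smooth outside a closed set of dimension at most $n-8$. Let $P(E)$ be the set
of points of $\Sigma$ at which $\hat E$ has density one. Then
\begin{equation}\label{compare}
 \int_{\Gamma(E)}u^p-\int_{P(E)}u^p=A_u(E)-A_u(\emptyset)\leq0.
\end{equation}

\section{Fundamental Results}

In this section constants depend only on $(N,h)$ and $m$, unless stated
otherwise. We first show that positive mean curvature on $\Sigma$ spreads into
the collar, up to an error that is linear in $z$.

\begin{lemma}\label{spread}
Let $u\in\U_m$ be smooth up to $\Sigma$, and suppose that
$\theta=\HH u|_\Sigma$ is nonnegative. Define
\[
 \omega(x,z)=\int_\Sigma\frac{\theta(y)}{(d(x,y)+z)^n}\,dA(y).
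\]
There are constants $c_0,C_0>0$ such that $\int_\Sigma\theta\leq C_0$ and, for
$0<z\leq2z_0$,
\begin{equation}\label{spread-eq}
 c_0\,\omega-C_0\leq\frac{\HH u}{z}\leq C_0(1+\omega),\qquad
 |\nabla u|\leq C_0(1+\omega).
\end{equation}
\end{lemma}

\begin{proof}
Consider the Laplace equation on the collar, with $\HH$ prescribed on $\Sigma$
and Dirichlet data at $z=4z_0$. By (iii) this problem is uniquely solvable and
obeys the maximum principle. Let $G(\cdot,y)\geq0$ be its Green function, with
$\HH G(\cdot,y)=-\delta_y$ on $\Sigma$. Then
\begin{equation}\label{green}
 u=w-\int_\Sigma G(\cdot,y)\,\theta(y)\,dA(y),
\end{equation}
where $w$ is harmonic, $\HH w=0$ on $\Sigma$, and $w=u$ at $z=4z_0$. We have
\begin{equation}\label{wbound}
 0<u\leq w\leq C\max_{z=4z_0}u,
\end{equation}
with $C$ independent of $m$. Evaluating \eqref{green} at one point of height
$2z_0$ over each component of $\Sigma$ gives $\int_\Sigma\theta\leq C$. By
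Schauder estimates $w$ is bounded in $C^2$ on $\{z\leq2z_0\}$. Therefore
$|\nabla w|\leq C$ and $|\HH w|\leq Cz$ there.

Write $\varrho=d(x,y)+z$. We have $G\leq C\varrho^{2-n}$. Indeed, divide $G$ by
the positive solution with $\HH=0$ on $\Sigma$ and Dirichlet data $1$, and
reflect across $\Sigma$. The result is, up to a bounded factor, the Green
function of a uniformly elliptic operator in divergence form, to which
\cite{LSW} applies. Scaled Schauder estimates then give
$|\nabla^kG|\leq C\varrho^{2-n-k}$ for $z\leq2z_0$ and $k\leq3$. Together with
the bound for $\int\theta$, this proves the gradient estimate.

The function $k=-\HH G(\cdot,y)$ vanishes on $\Sigma\setminus\{y\}$, so
$|k|\leq Cz\varrho^{-n}$. For a lower bound, dilate normal coordinates $\zeta$
centered at $y$ by a factor $\lambda^{-1}$, and let $\lambda\to0$. Uniformly in
$y$, the functions $\lambda^{n-2}G$ converge smoothly on the punctured closed
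half-space. The limit solves the Neumann problem with a point source and is
bounded by $C|\zeta|^{2-n}$. So it is a fixed positive multiple of
$|\zeta|^{2-n}$. Hence $\lambda^{n-1}k$ converges in $C^1$ on closed
half-annuli to a positive multiple of $\zeta_n|\zeta|^{-n}$. All these
functions vanish where $\zeta_n=0$, so their quotients by $\zeta_n$ converge
uniformly. It follows that $k\geq cz\varrho^{-n}$ when $\varrho$ is small, and
therefore
\[
 cz\varrho^{-n}-Cz\leq k\leq Cz\varrho^{-n}\qquad\text{for } z\leq2z_0.
\]
Applying $\HH$ to \eqref{green} now gives the estimates for $\HH u$.
\end{proof}

Next we bound the conformal factors that make the boundary outer minimizing.

\begin{lemma}\label{apriori}
There is a constant $m_0\geq1$, depending only on $(N,h)$, with the following
property. Let $u>0$ be smooth on $N$, harmonic, and tend to one at infinity. If
$\HH u\geq0$ on $\Sigma$ and $\Sigma$ is outer minimizing in $h_u$, then
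$u\leq m_0$.
\end{lemma}

\begin{proof}
The constants in this proof depend only on $(N,h)$. Let $\ell=\int_\Sigma u$.
The Poisson kernel of $N$ is bounded on $\{z=4z_0\}$, so $u\leq1+C\ell$ there.
By the maximum principle, $u\leq1+C\ell(1-\varphi)$ outside the collar. Thus
$u\leq C$ on the coordinate sphere of radius $r_1(1+\ell)^{1/(n-2)}$, where
$r_1$ is a fixed large number. Comparing $\Sigma$ with this sphere gives
\[
 c\,\ell^p\leq\int_\Sigma u^p\leq C(1+\ell)^{(n-1)/(n-2)}=C(1+\ell)^{p/2}.
\]
So $\ell\leq C$. This bounds $u$ outside the collar, and \eqref{wbound} bounds
it inside.
\end{proof}

The following lemma is the main estimate. Its constants involve neither a lower
bound for $u$ on $\Sigma$ nor an upper bound for $\theta$.

\begin{lemma}\label{gap}
There are constants $L,a>0$ with the following property. Let $u$ and $\omega$
be as in Lemma~\ref{spread}, and let $\Rg$ be the set of interior points at
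which $z\geq z_0$ or $\omega\leq L$. Then every nonempty minimizer $E$ for $u$
satisfies
\[
 \int_{\Gamma(E)\cap\Rg}u^p\geq a.
\]
\end{lemma}

\begin{proof}
Put
\[
 \eta=\min\Bigl\{1,\frac{c_0}{4pC_0}\Bigr\},\qquad
 C_1=C_0+4m+\frac{c_0}4,\qquad L=\frac{4C_1}{c_0}.
\]
We first check that $u\geq c_1>0$ on $\Rg$. Suppose that $\omega(x,z)\leq L$.
Since $\omega$ is nonincreasing in $z$, \eqref{spread-eq} gives
$\p_t(J^{1/p}u)(x,t)\leq C(1+L)t$ for $z\leq t\leq2z_0$. By (ii),
\[
 ct\leq u(x,t)\leq Cu(x,z)+C(1+L)t^2.
\]
Fix $t_0\leq z_0$ with $C(1+L)t_0\leq c/2$. If $z\leq t_0$, taking $t=t_0$
bounds $u(x,z)$ from below. At all points with $z\geq t_0$ we use
$u\geq\varphi$. This gives $c_1$. Fix $\Lambda>2C_1/c_1$.

Now suppose that $E$ is a nonempty minimizer with
$\int_{\Gamma(E)\cap\Rg}u^p<a$, where $a$ is small. On the part of
$\{z\geq z_0\}$ that minimizers can reach, $u$ is bounded below and bounded in
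$C^2$. So for small $a$ the monotonicity formula shows that $\Gamma(E)$ misses
$\{z>3z_0/2\}$. That set is connected and unbounded, while $E$ is bounded.
Hence $E\subset\{z\leq3z_0/2\}$.

Let $B\subset\Sigma$ be the projection of $E\cap\{\omega\leq L\}$. Over each
$x\in B$, the highest point of $\overline E$ lies in $\Gamma(E)$. It also
satisfies $\omega\leq L$, again because $\omega$ is nonincreasing in $z$. Thus
$B$ is contained in the projection of $\Gamma(E)\cap\Rg$, and
$|B|\leq Cc_1^{-p}a$. On each component $\Sigma_i$ of $\Sigma$ solve
\[
 \Delta_\Sigma v=\Lambda\Bigl(1_B-\frac{|B\cap\Sigma_i|}{|\Sigma_i|}\Bigr),
\]
and put $V=\nabla^\Sigma v$. Since $\dim\Sigma<n$, the $W^{2,n}$ estimate shows
that $V$ is continuous and $|V|\leq C\Lambda|B|^{1/n}$. Extend $V$ to the
collar so that it is independent of $z$. For small $a$ we have
\[
 |J^{-1}V|\leq\eta,\qquad \Div_\Sigma V\geq\Lambda1_B-1.
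\]

Consider the vector field
\[
 Y=(1-\eta^2z^2)\,\p_z+zJ^{-1}V\qquad\text{on }\{z\leq2z_0\}.
\]
It equals $\p_z$ on $\Sigma$, and
$|Y|^2\leq(1-\eta^2z^2)^2+\eta^2z^2\leq1$. Using
$\Div(J^{-1}V)=J^{-1}\Div_\Sigma V$ and \eqref{spread-eq}, we find
\begin{align*}
 \frac{\Div(u^pY)}{zu^{p-1}}
 &=(1-\eta^2z^2)\frac{\HH u}z-2\eta^2u+\frac uJ\Div_\Sigma V+\frac pJ\,V(u)\\
 &\geq\Bigl(\frac{c_0}2\omega-C_0\Bigr)-2m
   +\Bigl(\frac\Lambda2u1_B-2m\Bigr)-\frac{c_0}4(1+\omega)\\
 &=\frac{c_0}4\omega-C_1+\frac\Lambda2u1_B.
\end{align*}
The last expression is positive where $\omega>L$. It is also positive at points
of $E$ with $\omega\leq L$, since these lie over $B$ and have $u\geq c_1$. The
field $u^pY$ is continuous and belongs to $W^{1,n}$, so the divergence theorem
applies and gives
\[
 0<\int_E\Div(u^pY)\leq\int_{\Gamma(E)}u^p-\int_{P(E)}u^p.
\]
This contradicts \eqref{compare}.
\end{proof}

Finally, when $u$ is bounded below and H\"older continuous, minimizers are
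subgraphs near $\Sigma$.

\begin{lemma}\label{graph}
For each $Q\geq1$ there are $\delta_*\in(0,z_0)$, $\beta\in(0,\frac12]$ and
$r_*,C_*>0$ with the following property. Let $u\in\U_Q$ satisfy $u\geq1/Q$ and
have $C^{1/2}$ norm at most $Q$ on the collar. Then for every minimizer $E$
there is a function $s_E:\Sigma\to[0,\delta_*]$ such that
\[
 E\cap\{z<\delta_*\}=\{(x,z):0<z<s_E(x)\}.
\]
It is $\frac12$-Lipschitz on each component of $\Sigma$. If
$s_E(x)<\delta_*$, then on $B(x,r_*)$ we have
$s_E=\min\{\tilde s,\delta_*\}$ with $\|\tilde s\|_{C^{1,\beta}}\leq C_*$.
\end{lemma}

\begin{proof}
Let $D$ be a ball of small radius $t$ near $\Sigma$, and let $F$ agree with
$\hat E$ outside a compact subset of $D$. Write $\operatorname{Per}$ for
perimeter in $D$. Since $\p O$ is smooth,
$\operatorname{Per}(O)\leq\operatorname{Per}(F\cap O)+Ct^n$. By submodularity,
$\operatorname{Per}(F\cup O)\leq\operatorname{Per}(F)+Ct^n$. The set $F\cup O$
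is a competitor for $\hat E$, and $u^p$ varies by a factor at most
$1+Ct^{1/2}$ on $D\cap N$. Comparison with a ball gives
$\operatorname{Per}(\hat E)\leq Ct^{n-1}$. Therefore
\[
 \operatorname{Per}(\hat E)\leq\operatorname{Per}(F)+Ct^{n-1/2},
\]
with $C$ depending on $Q$. So $\hat E$ is almost minimizing. We use two
properties of such sets \cite{Tamanini,DS}. Rescalings at scales tending to
zero subconverge, together with their perimeter measures and boundaries, to
perimeter minimizers in $\R^n$. If such a set is sufficiently close to a
half-space in a sufficiently small ball, then in a smaller ball its boundary is
a graph with small scaled $C^{1,\beta}$ norm.

Take any sequence of such minimizers, scales $t_j\to0$, and points of
$\p\hat E_j$ with $z\leq t_j^2$. After rescaling about these points, a
subsequence converges to a perimeter minimizer that contains the lower
half-space and has the origin on its boundary. Its tangent cone at infinity
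contains a half-space, so it is a half-space \cite[Theorem 15.5]{Giusti}. By
the monotonicity formula, the limit itself is the lower half-space.

Consequently there is a fixed small scale $t$ at which the regularity theorem
applies around every point of $\p\hat E$ with $z\leq t^2$. It shows that
$\hat E$ is the subgraph of a nonnegative function $\tilde s$ over $\Sigma$, in
a cylinder whose radius and height are comparable to $t$, with
$|\nabla\tilde s|\leq\frac12$ and $\|\tilde s\|_{C^{1,\beta}}\leq C_*$. Put
$\delta_*=t^2$. A segment $\{x\}\times[0,\delta_*]$ that misses $\p\hat E$ lies
in the interior of $\hat E$. The lemma follows.
\end{proof}

\section{Conformal Conjecture Results}

\subsection{Conformal Factors in Equilibrium}

From now on we fix
\[
 M=m_0+1,\qquad m=2M+2,\qquad b=1+\max_\Sigma|H|,
\]
and let $C_0,L,a$ be the constants of Lemmas~\ref{spread} and~\ref{gap} for
this $m$. We also fix a smooth function $\sigma$ on $[0,\infty)$ with
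$\sigma(t)=t$ for $t\leq M$ and $0\leq\sigma(t)\leq\min\{t,M+1\}$.

The construction has parameters $K\geq1$, $\delta\in(0,z_0)$,
$\rho\in(0,\frac14]$ and $\eps\in[0,\frac12]$. Only the case $\eps=0$ is needed
for the exact form of the conjecture. We measure the depth of a set $E$ by
\[
 \chi_E(x)=\frac1\delta\int_0^\delta1_E(x,z)\,dz,
\]
and we smooth with the heat operator $T=e^{\rho^2\Delta_\Sigma}$. This operator
is symmetric, preserves positivity and constants, and acts on each component of
$\Sigma$ separately. Its kernel is at least $c\rho^{1-n}$ where $d\leq2\rho$.
It is bounded on $C^{1,\beta}(\Sigma)$ uniformly in $\rho$, and
$\|Tf-f\|_{C^0}\leq C\rho^{1/2}\|f\|_{C^{1/2}}$.

Let $\mathcal X$ be the set of pairs $(\psi,\xi)\in L^2(\Sigma)^2$ with
$0\leq\psi\leq M+1$ and $0\leq\xi\leq1$. It is convex, and in the weak topology
it is compact and metrizable. Given $(\psi,\xi)\in\mathcal X$, let $u$ be the
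weak solution of the coercive problem
\begin{equation}\label{robin}
 \Delta u=0,\qquad \lim_{r\to\infty}u=1,\qquad
 -p\,\p_zu+(b+KT\xi)\,u=(b+H)\,\psi\quad\text{on }\Sigma.
\end{equation}
The constant $m$ is a supersolution. The function $(c+\varphi)/(c+1)$ is a
subsolution when $c>0$ is small in terms of $K$. So $u\in\U_m$ and its normal
derivative is bounded, and we obtain
\begin{equation}\label{Kbounds}
 c_K\leq u\leq m,\qquad \|u\|_{C^{1/2}(\{z\leq4z_0\})}\leq C_K.
\end{equation}
Here and below, $c_K$ and $C_K$ may depend on $K$ but not on $\delta$, $\rho$
or $\eps$. Put
\[
 u_\eps=\frac{u-\eps\varphi}{1-\eps}.
\]
This function is harmonic, tends to one at infinity, and satisfies
$u\leq u_\eps\leq2u$. Thus Lemma~\ref{graph} applies to $u_\eps$ with a
constant $Q$ depending only on $K$. We always take $\delta\leq\delta_*/4$. Then
every minimizer $E$ for $u_\eps$ has
\begin{equation}\label{chi}
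 \chi_E=\min\{s_E,\delta\}/\delta.
\end{equation}

\begin{defn}
The pair $(\psi,\xi)\in\mathcal X$ is an \emph{equilibrium} if
\[
 \psi=\sigma(u|_\Sigma)\qquad\text{and}\qquad
 \chi_{E_-(u_\eps)}\leq\xi\leq\chi_{E_+(u_\eps)}.
\]
\end{defn}

\begin{lemma}\label{exist}
An equilibrium exists for every choice of the parameters. At an equilibrium,
$u$ is smooth up to $\Sigma$, and with $f=u|_\Sigma$,
\begin{equation}\label{theta}
 \theta=\HH u|_\Sigma=Kf\,T\xi+(b+H)\bigl(f-\sigma(f)\bigr)
 \geq Kf\,T\xi\geq0.
\end{equation}
If $K,\delta,\rho$ are fixed and $\eps_j\to0$, then any corresponding
equilibria have a subsequence converging to an equilibrium for $\eps=0$, and
the functions $u$ converge uniformly.
\end{lemma}

\begin{proof}
To each $(\psi,\xi)$ assign the nonempty convex set
\[
 \Phi_\eps(\psi,\xi)=\bigl\{(\psi',\xi')\in\mathcal X:\
 \psi'=\sigma(u|_\Sigma),\quad
 \chi_{E_-(u_\eps)}\leq\xi'\leq\chi_{E_+(u_\eps)}\bigr\}.
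\]
We claim that the graph of $\Phi$ is closed, jointly in $(\eps,\psi,\xi)$.
Suppose that $\eps_j\to\eps$, that $(\psi_j,\xi_j)\to(\psi,\xi)$ weakly, and
that points $(\psi_j',\xi_j')\in\Phi_{\eps_j}(\psi_j,\xi_j)$ converge weakly to
$(\psi',\xi')$. Then $T\xi_j\to T\xi$ uniformly. By \eqref{Kbounds}, uniqueness
for \eqref{robin} and the maximum principle, the solutions $u_j$ converge
uniformly to $u$. Thus $\psi'=\sigma(u|_\Sigma)$. Along a subsequence, the sets
$E_\pm((u_j)_{\eps_j})$ converge in $L^1$ to minimizers $F_\pm$ for $u_\eps$.
Therefore
\[
 \chi_{E_-(u_\eps)}\leq\chi_{F_-}\leq\xi'\leq\chi_{F_+}
 \leq\chi_{E_+(u_\eps)},
\]
which proves the claim.

A map with closed graph and nonempty convex values, from a compact convex
subset of a Hausdorff locally convex space to itself, has a fixed point
\cite{Fan,Glicksberg}. So equilibria exist. The claim also gives the statement
about $\eps_j\to0$. Substituting $\psi=\sigma(f)$ in \eqref{robin} gives
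\eqref{theta}. Since $T\xi$ and $\sigma$ are smooth, repeated use of the
Schauder estimates for the Neumann problem shows that $u$ is smooth.
\end{proof}

We now show that when $K$ is large, no enclosure has less area than the
boundary.

\begin{lemma}\label{outer}
There are $K$, $\delta$ and $\rho_1>0$ such that, for $\rho\leq\rho_1$ and
$\eps=0$, the boundary is outer minimizing in $h_u$ at every equilibrium. In
particular $u\leq m_0$.
\end{lemma}

\begin{proof}
Suppose that $E=E_-(u)$ is nonempty. We will contradict Lemma~\ref{gap}. Write
$s=s_E$ and $\chi=\chi_E$, and split $P(E)=\{s>0\}$ into
\[
 S=\{0<s<\delta\},\qquad D=\{s\geq\delta\}.
\]
Let $\Gamma_S\subset\Gamma(E)$ be the graph of $s$ over $S$.

We first estimate the rest of $\Gamma(E)$. By \eqref{Kbounds}, $Tf\geq f/2$
when $\rho$ is small in terms of $K$. Since $\xi\geq\chi\geq1_D$,
Lemma~\ref{spread} and \eqref{theta} give
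\[
 C_0\geq\int_\Sigma\theta\geq K\int_\Sigma\xi\,Tf\geq\frac K2\int_Df.
\]
By \eqref{Kbounds} again,
\[
 \int_{\Gamma_S}u^p\geq\int_S(u^pJ)(x,s(x))\,dA
 \geq\int_Sf^p-C_K\delta^{1/2}.
\]
Subtracting this from \eqref{compare}, we obtain
\begin{equation}\label{deep}
 \int_{\Gamma(E)\setminus\Gamma_S}u^p\leq\int_Df^p+C_K\delta^{1/2}
 \leq\frac{2C_0m^{p-1}}K+C_K\delta^{1/2}.
\end{equation}

Next we show that $\omega$ is large on most of $\Gamma_S$. For
$\alpha\in(0,1)$, let $Z$ be the set of $x\in\Sigma$ such that the average of
$\chi$ over $B(x,\rho)$ is less than $\alpha\chi(x)$. Cover $\Sigma$ by balls
$B_i$ of radius $\rho/2$ with bounded overlap. On $Z\cap B_i$, the function
$\chi$ exceeds $c/\alpha$ times its average over $B_i$. By Chebyshev's
inequality,
\begin{equation}\label{Z}
 |Z|\leq C\alpha,
\end{equation}
where $C$ is independent of all the parameters.

Let $x\in S\setminus Z$ and $t=s(x)$, so that $\chi(x)=t/\delta$ by
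\eqref{chi}. We claim that
\begin{equation}\label{Tchi}
 T\chi(y)\geq c\,\alpha\,t/\delta\qquad\text{for all }y\in B(x,t).
\end{equation}
If $t<\rho$, then $B(x,\rho)\subset B(y,2\rho)$. The claim then follows from
the lower bound for the heat kernel and the fact that $x\notin Z$. If
$t\geq\rho$, the Lipschitz bound for $s$ gives $\chi\geq t/(2\delta)$ on
$B(x,t)$. Also $B(x,t)\cap B(y,\rho)$ has measure at least $c\rho^{n-1}$, so
the claim follows in this case too. By \eqref{Kbounds}, \eqref{theta} and
\eqref{Tchi},
\begin{equation}\label{omega}
 \omega(x,t)\geq(2t)^{-n}\int_{B(x,t)}\theta\geq\frac{c_K\,\alpha}{\delta}.
\end{equation}

If $c_K\alpha/\delta>L$, then $\Gamma_S\cap\Rg$ lies over $Z$. Since
$|\nabla s|\leq\frac12$, \eqref{deep} and \eqref{Z} then give
\[
 \int_{\Gamma(E)\cap\Rg}u^p\leq\frac{2C_0m^{p-1}}K+C_K\delta^{1/2}+Cm^p\alpha.
\]
Choose $K$ and $\alpha$ so that the first and third terms are each less than
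$a/3$. Then choose $\delta\leq\delta_*/4$ so that the second term is less than
$a/3$ and $c_K\alpha/\delta>L$. These choices do not depend on the equilibrium,
and they contradict Lemma~\ref{gap} for all small $\rho$. So
$E_-(u)=\emptyset$, and Lemma~\ref{apriori} gives $u\leq m_0$.
\end{proof}

We keep these values of $K$ and $\delta$. It remains to show that the outermost
enclosure cannot touch a component of the boundary without containing it.

\begin{lemma}\label{touch}
There is $\rho_2>0$ with the following property. Consider an equilibrium with
$\rho\leq\rho_2$, $\eps\in[0,\frac12]$ and $u\leq M$. Let $s=s_E$, where
$E=E_+(u_\eps)$. If $s$ vanishes at a point of a component $\Sigma_i$ of
$\Sigma$, then $s\equiv0$ on $\Sigma_i$ and $\eps=0$.
\end{lemma}

\begin{proof}
Constants here may depend on $K$ and $\delta$, but not on $\rho$ or $\eps$. Fix
a smooth function $\kappa$ with $0\leq\kappa'\leq1$ that equals the identity on
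$[0,\delta_*/4]$ and is constant on $[\delta_*/2,\infty)$. Put
\[
 q=T\bigl(\kappa(s)\bigr).
\]
By Lemma~\ref{graph}, $\kappa(s)$ is bounded in $C^{1,\beta}(\Sigma)$, and
hence so is $q$. Since $u\leq M$, \eqref{theta} reads $\theta=Kf\,T\xi$. Also
$\xi\leq\chi_E\leq\kappa(s)/\delta$. Thus $0\leq\theta\leq Cq$.

Add the first order Taylor expansions of $q$ about $x$ at a nearby point $y$
and at its geodesic reflection through $x$. Since $q\geq0$, this gives
$q(y)\leq2q(x)+Cd(x,y)^{1+\beta}$. As $q$ is bounded, the same inequality holds
for all $y\in\Sigma$ with a larger $C$. On the $(n-1)$-dimensional manifold
$\Sigma$, the integrals of $z(d+z)^{-n}$ and $d^{1+\beta-n}$ are bounded.
Hence $z\,\omega(x,z)\leq C(q(x)+z)$, and Lemma~\ref{spread} gives
\begin{equation}\label{Hbound}
 |\HH u(x,z)|\leq C\bigl(q(x)+z\bigr)\qquad\text{for }z\leq2z_0.
\end{equation}

Now we derive a differential inequality for $s$. On the open set
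$\{s<\delta_*\}$, the function $s$ is a local minimizer, among nonnegative
functions, of
\[
 \int u_\eps^pJW\,dA,\qquad W=\bigl(1+\gamma^{ij}s_is_j\bigr)^{1/2},
\]
where $u_\eps$, $J$ and $\gamma$ are evaluated at $(x,s(x))$. Put
\[
 A^{ij}=\frac{u_\eps^pJ\gamma^{ij}}W,\qquad
 F=u_\eps^{p-1}JW\,\HH u_\eps
   +\frac{u_\eps^pJ}{2W}\,(\p_z\gamma^{ij})s_is_j.
\]
By \eqref{Kbounds} and Lemma~\ref{graph}, $A$ is uniformly elliptic and
uniformly $C^\beta$. Upward variations give $\Div(A\nabla s)\leq F$ weakly,
with equality on $\{s>0\}$. Test the equality against $\phi\min\{s/t,1\}$ with
$\phi\geq0$, and let $t\to0$. This gives $\Div(A\nabla s)\geq F1_{\{s>0\}}$.
Now use $(1-\eps)\HH u_\eps=\HH u-\eps\HH\varphi$, together with (ii) and
\eqref{Hbound}. We find, on $\{s<\delta_*\}$,
\begin{align}
 \Div(A\nabla s)&\leq C(s+q+|\nabla s|)-c\,\eps,\label{super}\\
 |\Div(A\nabla s)|&\leq C(s+q+|\nabla s|+\eps).\label{twosided}
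\end{align}

Suppose that the lemma is false. Then there are a component $\Sigma_i$ and
equilibria with $\rho_j\to0$ such that each $s_j$ has a zero in $\Sigma_i$,
while
\[
 \lambda_j=\max_{\Sigma_i}s_j+\eps_j>0.
\]
We work on $\Sigma_i$ and pass to subsequences, so that $\lambda_j$ converges.

If $\lim\lambda_j>0$, then $s_j$ converges uniformly to a function $\bar s$,
and $\eps_j\to\bar\eps$. On compact subsets of $\{\bar s<\delta_*\}$ the
convergence is in $C^1$, and the coefficients $A_j$ converge uniformly.
Moreover $q_j\to\kappa(\bar s)\leq\bar s$ uniformly, because $\rho_j\to0$.

If $\lim\lambda_j=0$, then for large $j$ the inequalities \eqref{super} and
\eqref{twosided} hold on all of $\Sigma_i$, and $q_j=Ts_j\leq\lambda_j$ there.
By \eqref{twosided} and the H\"older gradient estimate \cite[Theorem 8.32]{GT},
the functions $s_j/\lambda_j$ are bounded in $C^{1,\beta}(\Sigma_i)$. So
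$s_j/\lambda_j$ converges in $C^1$ to a function $\bar s$, and
$\eps_j/\lambda_j\to\bar\eps$. The coefficients $A_j$ converge uniformly, and
$q_j/\lambda_j\to\bar s$ uniformly.

In both cases $\bar s\geq0$ has a zero and $\max\bar s+\bar\eps>0$. Passing to
the limit in \eqref{super}, we have
\[
 \Div(\bar A\nabla\bar s)\leq C(\bar s+|\nabla\bar s|)-c\,\bar\eps
\]
near the zero set of $\bar s$, with $\bar A$ uniformly elliptic. By the weak
Harnack inequality \cite[Theorem 8.18]{GT}, the zero set is open. So
$\bar s\equiv0$ on $\Sigma_i$. The inequality then forces $\bar\eps=0$, which
is a contradiction.
\end{proof}

\subsection{The Conformal Conjecture}

We can now prove the main theorem. The case $n=3$ is Conjecture 34 of
\cite{BJ}.

\begin{thm}[Conformal conjecture]\label{main}
Let $(N^n,h)$, $n\geq3$, be an asymptotically flat manifold with smooth,
compact, nonempty boundary $\Sigma$. There is a positive harmonic function $u$,
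smooth up to $\Sigma$ and tending to one at infinity, such that in the metric
$u^{4/(n-2)}h$ the outermost minimal area enclosure $\tS$ of $\Sigma$ has the
following properties.
\begin{enumerate}
\item $\tS$ and $\Sigma$ have the same area.
\item $\tS$ has zero mean curvature.
\item Each component of $\Sigma$ is either a component of $\tS$ or disjoint
from $\tS$.
\end{enumerate}
The hypersurface $\tS$ is smooth if $n\leq7$. In general it is smooth outside a
closed set of dimension at most $n-8$ that does not meet $\Sigma$.
\end{thm}

\begin{proof}
Take $K$ and $\delta$ from Lemma~\ref{outer}, and let
$\rho=\min\{\rho_1,\rho_2\}$ and $\eps=0$. Lemma~\ref{exist} provides an
equilibrium, with $u$ smooth and positive. By Lemma~\ref{outer}, $\Sigma$ is
outer minimizing, which is the first assertion. The same lemma gives
$u\leq m_0<M$, so Lemma~\ref{touch} applies to $s=s_{E_+(u)}$.

On each component $\Sigma_i$ we therefore have $s>0$ or $s\equiv0$. In the
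first case $\tS$ is disjoint from $\Sigma_i$. In the second case $\tS$
coincides with $\Sigma_i$ near $\Sigma_i$. Then $\xi\leq\chi_{E_+(u)}=0$ on
$\Sigma_i$, so $T\xi=0$ there. By \eqref{theta}, $\Sigma_i$ has zero mean
curvature in $h_u$. The rest of $\tS$ is $\Gamma(E_+(u))$, which stays away
from $\Sigma$, is minimal, and has the stated regularity.
\end{proof}

One cannot always arrange that $\tS=\Sigma$. Suppose that $\HH u=0$ on
$\Sigma$, and put $v=1-\varphi$. Integration by parts gives
\[
 \frac1p\int_\Sigma H=\int_N\nabla u\cdot\nabla\Bigl(\frac{v^2}u\Bigr)
 \leq\int_N|\nabla v|^2=\operatorname{cap}(\Sigma).
\]
This fails for the exterior of a thin spheroid about a unit segment in $\R^3$,
since $\int_\Sigma H\geq2\pi$ while the capacity is arbitrarily small. In that
example the enclosure of Theorem~\ref{main} must be disjoint from $\Sigma$.

Taking $\eps>0$ gives the approximate form of the conjecture.

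\begin{thm}\label{detached}
Let $(N^n,h)$ and $\Sigma$ be as in Theorem~\ref{main}, and let $\nu>0$. There
is a smooth positive harmonic function, tending to one at infinity, in whose
conformal metric the outermost minimal area enclosure $\tS$ is disjoint from
$\Sigma$ and satisfies $|\Sigma|-|\tS|<\nu$.
\end{thm}

\begin{proof}
Keep $K,\delta,\rho$ as in the previous proof, and take equilibria with
$\eps_j>0$ and $\eps_j\to0$. By Lemma~\ref{exist} we may assume that the
functions $u_j$ converge uniformly to the function $u$ of an equilibrium with
$\eps=0$. The smooth functions $U_j=(u_j)_{\eps_j}$ have the same uniform
limit. By Lemma~\ref{outer},
\[
 A_{U_j}(\emptyset)-\min A_{U_j}\ \longrightarrow\
 A_u(\emptyset)-\min A_u=0,
\]
and $u_j\leq M$ for large $j$. Since $\eps_j>0$, Lemma~\ref{touch} shows that
$\p\hat E_+(U_j)$ is disjoint from $\Sigma$. So $U_j$ has the required
properties for large $j$.
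\end{proof}

\subsection{Mass and ZAS}\label{sec:zas}

We end with the application for which the conjecture was made. Let $(X^3,g)$ be
asymptotically flat in the sense of \cite{BJ}, so that its ADM mass is defined.
The metric need not extend to the compact boundary $\p X$. A component of
$\p X$ is a ZAS if the areas of surfaces converging to it in $C^1$ tend to
zero. For a surface $\Sigma$ enclosing $\p X$, let $\varphi$ be the harmonic
function outside $\Sigma$ that vanishes on $\Sigma$ and tends to one, and put
\[
 m_{\Reg}(\Sigma)=-\frac14\Bigl(\frac1\pi
 \int_\Sigma|\nabla\varphi|^{4/3}\Bigr)^{3/2}.
\]
The mass $m_{\ZAS}$ of the singularities is the supremum of
$\limsup m_{\Reg}(\Sigma_j)$ over sequences of surfaces converging to $\p X$.
Theorem~\ref{main} makes Theorems 31 and 32 of \cite{BJ} unconditional. We
recall their argument for the inequality, whose connected case is the theorem
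of Robbins \cite{Robbins}.

\begin{cor}
If $(X^3,g)$ has nonnegative scalar curvature and every component of $\p X$ is
a ZAS, then $m_{\ADM}(g)\geq m_{\ZAS}$.
\end{cor}

\begin{proof}
Let $\Sigma$ be a surface close to $\p X$. Apply Theorem~\ref{main} to the
region outside it, and let $A=\int_\Sigma u^4$. The metric $u^4g$ has
nonnegative scalar curvature, and $\tS$ is an outer minimizing minimal surface
of area $A$. The Riemannian Penrose inequality \cite{BrayRPI} gives
$m_{\ADM}(u^4g)\geq\sqrt{A/16\pi}$.

Multiplying a metric by the fourth power of a harmonic function that tends to
one lowers the mass by $1/2\pi$ times the flux of that function
\cite{Robbins}. The function $\varphi/u$ is harmonic for $u^4g$, with flux
$\int_\Sigma u|\nabla\varphi|$. Write $I=\int_\Sigma|\nabla\varphi|^{4/3}$. By
H\"older's inequality,
\begin{align*}
 m_{\ADM}(g)\geq m_{\ADM}(\varphi^4g)
 &=m_{\ADM}(u^4g)-\frac1{2\pi}\int_\Sigma u|\nabla\varphi|\\
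 &\geq\frac{A^{1/2}}{4\sqrt\pi}-\frac{A^{1/4}I^{3/4}}{2\pi}
 \geq-\frac14\Bigl(\frac I\pi\Bigr)^{3/2}=m_{\Reg}(\Sigma).
\end{align*}
Now let $\Sigma$ converge to $\p X$.
\end{proof}

\end{document}
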